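# Four-end Allen–Cahn solutions are determined by their asymptotic lines, but not by their angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui proved that a solution of the planar Allen–Cahn equation that is even in $x$ and increasing for $x>0$ is also even in $y$, after a translation. He asked whether the angle between its ends determines it. We classify these solutions for every double-well potential in his class: there is exactly one for each value at the centre of symmetry, and distinct solutions have distinct asymptotic lines. The latter proves the embeddedness conjecture of Kowalczyk, Liu and Pacard. We then answer Gui's question negatively. For every angle and every $N$, there are analytic potentials, arbitrarily $C^1$-close to $(1-u^2)^2/4$, with at least $N$ non-congruent solutions of that angle and with a four-end solution of Morse index at least $N$.

## 1. Introduction

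Let $\mathcal F$ be the class of potentials $F\in C^{2,\beta}([-1,1])$ such that, for some $u_*\in(-1,1)$,
$$F(\pm1)=F'(\pm1)=0,\qquad F''(\pm1)>0,\qquad F'>0\text{ on }(-1,u_*),\qquad F'<0\text{ on }(u_*,1).$$
We do not assume that $F$ is even. Consider
$$\Delta u=F'(u),\qquad |u|<1\quad\text{in }\mathbb R^2. \tag{1.1}$$
Let $\mathcal S=\mathcal S(F)$ be the set of solutions that are even in $x$ and in $y$, with $u_x>0$ for $x>0$ and $u_y<0$ for $y>0$. Write $z=(x,y)$ and $Q=[0,\infty)^2$.

Fix $\ell\in(-1,1)\setminus\{u_*\}$, and let $g$ be the increasing solution of $g''=F'(g)$ with $g(\pm\infty)=\pm1$ and $g(0)=\ell$. Put
$$\sigma=\int_{\mathbb R}g'^2=\int_{-1}^1\sqrt{2F},\qquad G(c)=\frac1\sigma\int_{-1}^c\sqrt{2F}.$$

### Previous results

The main theorem of Gui [G2, Theorem 1.1] is as follows. *If $F\in\mathcal F$, and $u$ solves (1.1), is even in $x$ and has $u_x>0$ for $x>0$, then a translate of $u$ in $y$ belongs to $\mathcal S$.* Its zero set in $Q$ is asymptotic to a line making an angle $\alpha\in(0,\pi/2)$ with the $x$-axis. Gui obtained the same symmetry for four-end solutions. He called $\Theta=2\alpha$ the *contact angle*, and left open whether there is only one solution with a given contact angle.

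The saddle solution, with $\Theta=\pi/2$, was constructed in [DFP]. For the quartic potential it has Morse index one [S]. Solutions with nearly parallel ends were constructed in [DKPW].

The strongest classification results are those of Kowalczyk, Liu and Pacard [KLP1, KLP2], for smooth **even** $F$ with $F''(0)\ne0$. They proved the following.

- The symmetric four-end solutions form a single curve, on which every angle occurs.
- The angle determines the solution when the ends are nearly parallel.
- The map sending a solution to its asymptotic line is a proper immersion.

The arXiv version of [KLP2] also states that $u\mapsto(\alpha(u),u(0))$ has embedded image. In [KLP1, §2] they conjectured that the curve of asymptotic lines is embedded, and that the angle map is a diffeomorphism.

A variational construction for every angle is given in [GLW]. For the integrable sine-Gordon potential the solutions are explicit, and the angle does determine them [LW].

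### Results

**Theorem 1.** *Let $F\in\mathcal F$.*

*(a) For each $c\in(-1,1)$ there is exactly one $U_c\in\mathcal S$ with $U_c(0)=c$. It depends continuously on $c$ in $C^2_{\rm loc}$. Hence the solutions in Gui's theorem are precisely the functions $U_c(x,y-y_0)$.*

*(b) There are continuous functions $\alpha(c)\in(0,\pi/2)$ and $A(c)\in\mathbb R$ such that*
$$|U_c-g(x\sin\alpha-y\cos\alpha-A)|\le Ce^{-\mu|z|}\quad\text{in }Q,$$
*with $C,\mu>0$ locally uniform in $c$. Moreover,*
$$\cos\alpha(c)\ge G(c),\qquad \sin\alpha(c)\ge1-G(c). \tag{1.2}$$
*In particular, every contact angle occurs.*

*(c) The map $c\mapsto(\alpha(c),A(c))$ is injective, and is a proper embedding into $(0,\pi/2)\times\mathbb R$.*

For small $\delta>0$ and $a\in(-1,1)$, define
$$F_{\delta,a}(u)=\frac{F(u)}{1+|\log\delta|^{-3/2}\sqrt{(u-a)^2+\delta^2}}. \tag{1.3}$$
As $\delta\to0$, these potentials converge to $F$ in $C^1([-1,1])$, uniformly in $a$.

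**Theorem 2.** *Let $F\in\mathcal F$ with $F''(u_*)<0$, let $\Theta\in(0,\pi)$, and let $N\in\mathbb N$. For every sufficiently small $\delta$ there is $a$ such that $F_{\delta,a}\in\mathcal F$ and $\mathcal S(F_{\delta,a})$ contains at least $N$ solutions of contact angle $\Theta$, no two of which differ by a rigid motion. One of them has Morse index at least $N$. If $F$ is even and $\Theta=\pi/2$, one can take $a=0$.*

**What is new.**

- Theorem 1(a),(b) strengthens Gui's symmetry theorem to a complete classification under his own hypotheses. For smooth even $F$ these two parts overlap with [KLP1, KLP2]. Our proof needs neither evenness nor moduli space theory.
- Theorem 1(c) is new even for the quartic potential. Together with the immersion result of [KLP1], it proves their embeddedness conjecture.
- Theorem 2 answers Gui's uniqueness question negatively in the class $\mathcal F$, at every angle. With $F=(1-u^2)^2/4$ and $a=0$, the potentials (1.3) are even and analytic, with a nondegenerate maximum. So the diffeomorphism conjecture of [KLP1] is false in the class for which it was stated.

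We do not decide whether the angle determines the solution for the unperturbed quartic potential.

**Sources of ideas.** We use the Hamiltonian identities of [G1]. Section 5 is a nonlinear counterpart of the nodal-domain analysis of Jacobi fields in [KL, KLP1], and its barrier is adapted from there. The potentials (1.3) were suggested by the instability of the cross in the unstable obstacle problem [MW].

## 2. Tools

Besides standard elliptic estimates and maximum principles, we use four published results.

**(T1)** [GG] A solution of (1.1) with an everywhere positive directional derivative is one-dimensional.

**(T2)** [BCN] If $\varphi>0$, $\operatorname{div}(\varphi^2\nabla f)=0$ in $\mathbb R^2$, and $\varphi f$ is bounded, then $f$ is constant. In particular, bounded solutions of $\Delta\psi=F''(g(x))\psi$ in $\mathbb R^2$ are multiples of $g'(x)$.

**(T3)** [M] Solutions of (1.1) satisfy $|\nabla u|^2\le2F(u)$.

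**(T4)** [HW] Let $w\not\equiv0$ solve $\Delta w=Vw$ in $\mathbb R^2$, with $V$ bounded and continuous. At each zero $z_0$ there is a nonzero homogeneous harmonic polynomial $p$, of some degree $k\ge1$, such that
$$w(z_0+z)=p(z)+o(|z|^k),\qquad \nabla w(z_0+z)=\nabla p(z)+o(|z|^{k-1}).$$
Thus $w$ changes sign near each zero, singular zeros are isolated, and nodal domains are locally finite.

Recall also that bounded subharmonic functions on $\mathbb R^2$ are constant.

Finally, let $h:\mathbb R\to[-1,1]$ solve $h''=F'(h)$. Conservation of $h'^2/2-F(h)$ gives two facts.

**(O1)** If $h$ is monotone and nonconstant, it is a translate of $g(\pm\,\cdot)$.

**(O2)** If $h$ is even and monotone on $[0,\infty)$, it is constant. Indeed, $h(\infty)\in\{-1,u_*,1\}$ and $F(h(0))=F(h(\infty))$, so $h(0)$ is itself an equilibrium.

## 3. Compactness and existence

Every $u\in\mathcal S$ satisfies
$$\lim_{x\to\infty}u(x,y)=1,\qquad \lim_{y\to\infty}u(x,y)=-1. \tag{3.1}$$
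Indeed, by (O2) the first limit is the constant $u_*$ or $1$. If it were $u_*$, then $u\le u_*$ would be subharmonic, hence constant. The second limit is treated in the same way.

A *box solution* is a solution on a rectangle $(-L,L)\times(-L',L')$ with values in $[-1,1]$ that equals $1$ on the open vertical sides and $-1$ on the open horizontal sides. We also require it to be even in both variables, nondecreasing in $|x|$, and nonincreasing in $|y|$.

**Lemma 3.1.** *Let $F_n,F\in\mathcal F$ with $F_n\to F$ in $C^1$. Let $u_n$ be elements of $\mathcal S(F_n)$, or box solutions for $F_n$ with $L_n,L_n'\to\infty$. If $u_n(0)\to c\in(-1,1)$, then a subsequence converges in $C^1_{\rm loc}$ to an element of $\mathcal S(F)$. If $F_n=F$, the convergence is in $C^2_{\rm loc}$.*

*Proof.* A subsequence converges to an entire solution $u$ with the required symmetries and weak monotonicity. By the strong maximum principle, it suffices to show $u_x\not\equiv0$ and $u_y\not\equiv0$. The two proofs are the same, so we treat $u_x$.

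Choose $b\in(c,1)\setminus\{u_*\}$ and $x_n>0$ with $u_n(x_n,0)=b$. It is enough to show that $x_n$ is bounded.

If it is not, a subsequence of $u_n(x_n+x,y)$ converges to a solution $v$ on $\{x<d\}$, where $d\in[0,\infty]$. It satisfies $v(0)=b$, $v_x\ge0$ and $v(x,0)\ge c$. If $d<\infty$, then $v=1$ on $\{x=d\}$. By (O2), the limit of $v$ as $x\to-\infty$ is a constant equilibrium, and this constant is at least $c>-1$. Thus $v\ge u_*$, and $v$ is superharmonic.

If $d=\infty$, then $v\equiv b$, contradicting $F'(b)\ne0$. If $d<\infty$, then $1-v$, extended by zero, is bounded and subharmonic. So $v\equiv1$, again a contradiction. ∎

**Proposition 3.2.** *For every $c\in(-1,1)$ there is $u\in\mathcal S$ with $u(0)=c$.*

*Proof.* Fix $K>\max|F''|$. Then $f(u)=Ku-F'(u)$ is increasing, and $f(\pm1)=\pm K$. Let $\mathcal K$ be the set of functions $(-1,1)^2\to[-1,1]$ that are even in both variables, nondecreasing in $|x|$ and nonincreasing in $|y|$. It is convex, and compact in $L^2$. We transfer it to any centred rectangle by dilating the coordinates.

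For $u\in\mathcal K$, let $v$ be the bounded solution of $-\Delta v+Kv=f(u)$ on $(-L,L)\times(-L',L')$ with the box boundary values. Then $|v|\le1$, and $v$ is even in both variables. For $0<\lambda<L$, the maximum principle on $\{\lambda<x<L\}$ gives $v(x,y)\ge v(2\lambda-x,y)$. With the analogous comparison in $y$, this shows $v\in\mathcal K$. By elliptic estimates and uniqueness, $v$ and $v(0)$ depend continuously on $(u,L,L')$.

Since $|\Delta v|\le2K$, we may compare $1-v$ with
$$K(L^2-x^2)+4\cos(x/L)\frac{\cosh(y/L)}{\cosh(L'/L)}.$$
This and the symmetric comparison give
$$1-v(0)\le KL^2+\frac4{\cosh(L'/L)},\qquad 1+v(0)\le KL'^2+\frac4{\cosh(L/L')}. \tag{3.2}$$

Fix $n$, and let $(L(\tau),L'(\tau))$, $0\le\tau\le1$, be the broken line from $(\eta,n)$ through $(n,n)$ to $(n,\eta)$. For small $\eta$, (3.2) gives $v(0)>c$ at $\tau=0$ and $v(0)<c$ at $\tau=1$. Let $\Pi$ be the projection of $\mathbb R$ onto $[0,1]$. By Schauder's theorem, the map
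$$(u,\tau)\longmapsto\big(v,\Pi(\tau+v(0)-c)\big)$$
has a fixed point. At this point $0<\tau<1$, so $v(0)=c$. We obtain a box solution $u_n$ with $u_n(0)=c$ and $\max(L_n,L_n')=n$.

Suppose $L_n\to L<\infty$ along a subsequence. By (3.2), $L>0$. Letting $n\to\infty$ and then $y\to\infty$ produces an even solution of $h''=F'(h)$ on $[-L,L]$ with $h(0)\le c$ and $h(L)=1$. The identity $h'(L)^2/2=-F(h(0))$ forces $h(0)=-1$. Then $h\equiv-1$, a contradiction.

So $L_n\to\infty$, and likewise $L_n'\to\infty$. Lemma 3.1 completes the proof. ∎

## 4. Uniform asymptotics

For a compact interval $I\subset(-1,1)$, the set $\mathcal S_I=\{u\in\mathcal S:u(0)\in I\}$ is compact in $C^2_{\rm loc}$. Asymptotics for a single solution are known [G2, DKP]. We need them uniformly on $\mathcal S_I$.

**Proposition 4.1.** *There are continuous functions $\alpha:\mathcal S\to(0,\pi/2)$ and $A:\mathcal S\to\mathbb R$ with the following properties. In the coordinates*
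$$s=x\cos\alpha+y\sin\alpha,\qquad t=x\sin\alpha-y\cos\alpha,$$
*we have, uniformly for $u\in\mathcal S_I$,*
$$|u-g(t-A)|+|\nabla(u-g(t-A))|\le Ce^{-\mu|z|}\quad\text{in }Q. \tag{4.1}$$
*The bounds (1.2) hold with $c=u(0)$, and*
$$\int_0^\infty u_x^2(x,y)\,dx\le\sigma\sin\alpha\quad\text{for every }y. \tag{4.2}$$
*Finally, $\alpha(u_n)\to\alpha(u)$ whenever $u_n\in\mathcal S(F_n)$ converges to $u\in\mathcal S(F)$ as in Lemma 3.1.*

*Proof.* All constants are uniform on $\mathcal S_I$, and $\mu>0$ may decrease from step to step.

*Step 1: the level set.* Let $\Gamma=\{u=\ell\}\cap Q$. By compactness and Dini's theorem, the limits (3.1) are uniform in $u$. So for large $d$ the segment $Q\cap\{x+y=d\}$, along which $u$ is strictly monotone, meets $\Gamma$ exactly once. Both coordinates of the intersection point tend to infinity with $d$. Monotonicity also gives
$$\Gamma\subset z_0+\{xy\ge0\}\qquad\text{for every }z_0\in\Gamma. \tag{4.3}$$

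Let $u_n\in\mathcal S_I$ and $z_n\in\Gamma(u_n)$, with $|z_n|\to\infty$. Any limit $v$ of $u_n(z_n+\cdot)$ satisfies $v_x\ge0\ge v_y$. It is nonconstant because $F'(\ell)\ne0$, so $v_x-v_y>0$. By (T1) and (O1),
$$v=g(x\sin\theta-y\cos\theta)\quad\text{for some }\theta\in[0,\pi/2]. \tag{4.4}$$
Together with monotonicity along the segments above, this shows that $|u|\to1$ uniformly as $\operatorname{dist}(z,\Gamma)\to\infty$ in $Q$. Since $F''(\pm1)>0$, comparison on balls gives
$$1-|u|+|\nabla u|\le Ce^{-\mu\operatorname{dist}(z,\Gamma)}\quad\text{in }Q. \tag{4.5}$$

*Step 2: the angle.* Let $e=\frac12|\nabla u|^2+F(u)$. The tensor $T=e\,\mathrm{Id}-\nabla u\otimes\nabla u$ is divergence free. If $\Sigma$ is the segment from $(X,0)$ to $(0,Y)$, and $\mathbf n$ is its unit normal pointing away from the origin, then
$$\int_\Sigma T\mathbf n=\Big(\int_0^Ye(0,y)\,dy,\ \int_0^Xe(x,0)\,dx\Big). \tag{4.6}$$

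Apply this to $u_n$, with $X=Y$ and $\Sigma$ passing through $z_n$. By (4.3)–(4.5) and dominated convergence, the left side tends to $\sigma(\cos\theta,\sin\theta)$. Taking $u_n=u$, we find that
$$\mathbf p(u):=\Big(\int_0^\infty e(0,y)\,dy,\ \int_0^\infty e(x,0)\,dx\Big)$$
has length $\sigma$. Define $\alpha$ by $\mathbf p(u)=\sigma(\cos\alpha,\sin\alpha)$. The inequality $e\ge\sqrt{2F(u)}\,|\nabla u|$ and (3.1) give (1.2).

If $u_n\to u$, Fatou's lemma gives $\liminf\mathbf p(u_n)\ge\mathbf p(u)$ in each component. The lengths converge, so $\alpha(u_n)\to\alpha(u)$. This remains true when the potentials vary.

The same argument, applied to the right side of (4.6), shows that $\theta=\lim\alpha(u_n)$ in (4.4). Hence the tangent direction of $\Gamma$ converges to $(\cos\alpha,\sin\alpha)$ at infinity, uniformly in $u$. Since $\alpha$ stays in a compact subset of $(0,\pi/2)$, (4.5) gives
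$$1-|u|+|\nabla u|\le Ce^{-2\mu|z|} \tag{4.7}$$
in a fixed conical neighbourhood of the axes.

The divergence theorem on a horizontal half-strip now gives $\int_0^\infty T_{22}(x,y)\,dx=\sigma\sin\alpha$. By (T3), $T_{22}\ge u_x^2$. This proves (4.2).

Next, take the $t$-component of (4.6) on the segment $\Sigma_S=Q\cap\{s=S\}$. The $t$-component of $\mathbf p(u)$ vanishes, so (4.7) gives
$$\int_{\Sigma_S}u_su_t=O(e^{-2\mu S}). \tag{4.8}$$

*Step 3: decay of $u_s$.* Let $m(S)$ be the supremum of $|u_s|$ over $Q\cap\{s\ge S\}$ and $u\in\mathcal S_I$. We claim that, for some $n$,
$$m(S+n)\le\tfrac12m(S)+e^{-\mu S}\qquad\text{for all }S\ge n. \tag{4.9}$$
Otherwise there are $S_n\ge n$, $u_n\in\mathcal S_I$ and $z_n\in Q$ with $s(z_n)\ge S_n+n$ and
$$|\partial_su_n(z_n)|>\tfrac12m(S_n)+e^{-\mu S_n}.$$
By (4.7), the distance from $z_n$ to the axes tends to infinity. So a subsequence of $\partial_su_n(z_n+\cdot)/m(S_n)$ converges to a bounded entire function $\psi$ with $|\psi(0)|\ge\frac12$.

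If $\operatorname{dist}(z_n,\Gamma(u_n))\to\infty$, then $\Delta\psi=F''(\pm1)\psi$, which forces $\psi=0$.

Otherwise, along a subsequence, $u_n(z_n+\cdot)\to g(t+t_1)$ for some $t_1$. By (T2), $\psi=\kappa g'(t+t_1)$. Take (4.8) on the segment through $z_n$ and divide by $m(S_n)>e^{-\mu S_n}$. By (4.3) and (4.5), dominated convergence applies and yields $\kappa\sigma=0$. So again $\psi=0$. This contradiction proves (4.9).

*Step 4: conclusion.* Iterating (4.9) gives $|u_s|\le Ce^{-\mu s}$ in $Q$. Far out, $\Gamma$ is a graph $t=t_u(s)$ on which $u_t$ is bounded below by a positive constant. Thus $t_u'(s)=O(e^{-\mu s})$, and $t_u(s)$ converges uniformly in $u$ to a limit $A(u)$. This limit is therefore continuous in $u$.

For fixed $t$, (4.4) gives $u\to g(t-A)$ as $s\to\infty$. Integrating $u_s$ yields the first bound in (4.1), since $s$ and $|z|$ are comparable in $Q$. The gradient bound follows by interpolation. ∎

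## 5. Proof of Theorem 1

Let $u,v\in\mathcal S$ be distinct, and put $w=u-v$. Then
$$\Delta w=Vw,\qquad V=\int_0^1F''(v+bw)\,db. \tag{5.1}$$
For $\rho\ge0$ let $Q_\rho=\{z\in Q:|z|\ge\rho\}$. A *nodal domain in $Q_\rho$* is a connected component of $Q_\rho\cap\{w\ne0\}$. It is relatively open in $Q_\rho$ and may meet the axes.

Choose $\eta>0$ such that $F''>0$ on $(-1,-1+\eta)$ and on $(1-\eta,1)$. Let $\mathcal T$ be the set of $z\in Q$ for which $u(z)$ and $v(z)$ do not both lie in the same one of these two intervals. Let $\xi_u$ and $\xi_v$ be the affine functions $t-A$ associated with $u$ and $v$.

Suppose that the pairs $(\alpha,A)$ of $u$ and $v$ differ. Then far out in $Q$ the function $\xi_u-\xi_v$ has one sign and is bounded away from zero. Say it is positive. By (4.1), if first $D$ and then $d$ are large, all but a bounded part of $\mathcal T$ lies in the convex set
$$\{z\in Q:\ x+y\ge d,\ \ \xi_u\ge-D,\ \ \xi_v\le D\},$$
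and $w\ne0$ on this set. We call the nodal domain containing it *principal*. If the two pairs $(\alpha,A)$ coincide, no domain is called principal.

Thus there is at most one principal domain, and it is unbounded.

**Lemma 5.1.** *Let $\Omega$ be a non-principal nodal domain in $Q_\rho$, and let $h_0\ge0$.*

*(i) Suppose $w>0$ in $\Omega$, and $\Omega$ misses the $y$-axis. If $u(x,y)\le v(x+h_0,y)$ on $\Omega\cap\{|z|=\rho\}$, then this inequality holds throughout $\Omega$.*

*(ii) Suppose $w<0$ in $\Omega$, and $\Omega$ misses the $x$-axis. If $u(x,y)\ge v(x,y+h_0)$ on $\Omega\cap\{|z|=\rho\}$, then this inequality holds throughout $\Omega$.*

*In particular, every non-principal nodal domain in $Q$ meets both axes.*

*Proof.* We prove (i); the proof of (ii) is symmetric. Let $v_h(x,y)=v(x+h,y)$. On $Q$ this is strictly increasing in $h\ge0$. For $h\ge h_0$ put $E_h=\{z\in\Omega:u>v_h\}$. This set is relatively open in $Q$, and $u=v_h$ on its relative boundary.

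If $E_h$ is nonempty, it meets $\mathcal T$. Otherwise $u-v_h$ would be subharmonic on $E_h$, because $v\le v_h<u$ there. Extending it by zero to $Q$, and then evenly to $\mathbb R^2$, would give a nonconstant bounded subharmonic function.

For $h>h_0$, the set $E_h\cap\mathcal T$ is bounded. If a principal domain exists, this holds because $\Omega\cap\mathcal T$ is bounded. If not, then $\xi_u=\xi_v$ is bounded on $\mathcal T$, and far out in $\mathcal T$ we have
$$v_h-u=g(\xi_u+h\sin\alpha)-g(\xi_u)+o(1)>0.$$
The sets $E_h$ decrease with $h$, and $v_h\to1$ locally uniformly. So $E_h$ is empty for large $h$.

Suppose $E_{h_0}\ne\emptyset$. Then $h^*=\sup\{h:E_h\ne\emptyset\}$ lies in $(h_0,\infty)$. We have $u\le v_{h^*}$ on $\overline\Omega$, and by the boundedness just proved, equality holds at some point.

Since $v_{h^*}>v_{h_0}\ge v$, every point of equality lies in $\Omega\setminus\{|z|=\rho\}$. The strong maximum principle, with reflection across the $x$-axis, then gives $u\equiv v_{h^*}$ on $\Omega$. But $\Omega$ has a relative boundary point in $Q_\rho$, and there $u=v<v_{h^*}$. This contradiction proves (i).

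For the last assertion take $\rho=h_0=0$, and apply (i) and (ii) to both $(u,v)$ and $(v,u)$. ∎

By Hopf's lemma applied to $v_x$ and $v_y$, we have $v_{xx}(0)>0>v_{yy}(0)$. So there are $\lambda,\Lambda>0$ such that, for all small $R$,
$$v_x\ge\lambda x,\qquad -v_y\ge\lambda y,\qquad|\nabla v|\le\Lambda|z|\qquad\text{in }Q\cap B_{2R}. \tag{5.2}$$
The next lemma says that $w$ cannot grow faster than linearly along two rays on which it has opposite signs.

**Lemma 5.2.** *Assume (5.2). Let $0<\rho<R$ and $0<\theta_1<\theta_2<\pi/2$, and suppose*
$$w(re^{i\theta_1})>0>w(re^{i\theta_2})\qquad\text{for }\rho\le r\le R.$$
*Put*
$$h=\frac{\max_{|z|=\rho}|w|}{\lambda\rho\min(\cos\theta_2,\sin\theta_1)}.$$
*If $h\le R$, then $\min_{j=1,2}|w(Re^{i\theta_j})|\le2\Lambda Rh$.*

*Proof.* Let $\Omega_j$ be the nodal domain in $Q_\rho$ containing $p_j=\rho e^{i\theta_j}$. Traverse $\partial Q_\rho$ inward along the $x$-axis, then along the arc, then outward along the $y$-axis. Let $X$ be the part before $p_1$, and $Y$ the part after $p_2$.

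If $\Omega_1$ meets $Y$, a path in $\Omega_1$ from $p_1$ to $Y$ separates $p_2$ from $X$ and from infinity. Then $\Omega_2$ is bounded and misses $X$. Likewise, if $\Omega_2$ meets $X$, then $\Omega_1$ is bounded and misses $Y$. At most one domain is principal. So in every case either $\Omega_1$ is non-principal and misses $Y$, or $\Omega_2$ is non-principal and misses $X$.

In the first case, $x\ge\rho\cos\theta_2$ on $\Omega_1\cap\{|z|=\rho\}$. On that set, $v(x+h,y)-v(x,y)\ge\lambda xh\ge w$. By Lemma 5.1(i), $w\le v(x+h,y)-v(x,y)$ throughout $\Omega_1$. At $Re^{i\theta_1}$ the right side is at most $2\Lambda Rh$. The second case follows in the same way from Lemma 5.1(ii). ∎

### Proof of Theorem 1(a) and (b)

Suppose $w(0)=0$. By (T4) and evenness, $w=\kappa r^k\cos k\theta+o(r^k)$ with $k\ge2$ even and $\kappa\ne0$. Exchanging $u$ and $v$ if necessary, assume $\kappa>0$.

Apply Lemma 5.2 with $\theta_1=\pi/(4k)$, $\theta_2=3\pi/(4k)$ and a fixed small $R$. As $\rho\to0$, we have $h=O(\rho^{k-1})\to0$. So $w$ vanishes at one of the points $Re^{i\theta_j}$, a contradiction.

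This proves uniqueness. Existence is Proposition 3.2, and continuity follows from uniqueness and Lemma 3.1. The last sentence of (a) follows from Gui's theorem. Part (b) follows from Proposition 4.1. ∎

### Proof of Theorem 1(c)

Suppose distinct $u,v\in\mathcal S$ have the same pair $(\alpha,A)$. Below, $g$ and its derivatives are evaluated at $t-A$. By (4.1), for some $\mu>0$,
$$|w|+|V-F''(g)|\le Ce^{-\mu s}\ \text{ in }Q,\qquad g'+|g''|\le Ce^{-\mu s}\ \text{ on }\partial Q.$$
Choose $0<\gamma<\mu$ with $2\gamma^2<\min F''(\pm1)$. Then choose $K>0$ such that $K\gamma^2g'+F''(g)\ge2\gamma^2$ everywhere. For $f\in\{1,-1,s\}$ define
$$Z[f]=fg'+e^{-\gamma s}(1-Kg').$$
We compute
$$(\Delta-F''(g))Z[f]=e^{-\gamma s}\big(\gamma^2-F''(g)-K\gamma^2g'\big)\le-\gamma^2e^{-\gamma s}.$$
On each axis, the outer normal derivative of $e^{-\gamma s}$ is a positive constant times $e^{-\gamma s}$. So for large $S$, the following hold in $Q\cap\{s\ge S\}$:
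$$(\Delta-V)Z[f]<0,\qquad \partial_{\mathbf n}Z[f]>0\text{ on the axes},\qquad Z[s]\ge Z[1]\ge e^{-\gamma s}.$$
Evaluating derivatives at a minimum point gives the following principle.

$(*)$ If $(\Delta-V)\varphi\le0$ in $Q\cap\{s>S\}$, and $\partial_{\mathbf n}\varphi\ge0$ on the axes, then $\varphi/Z[1]$ has no negative local minimum in $Q\cap\{s>S\}$.

Now $w/Z[1]\to0$ at infinity. Applying $(*)$ to $\pm w$ shows that every nodal domain in $Q$ meets the compact set $Q\cap\{s\le S\}$. By (T4), there are only finitely many.

No domain is principal, so each contains an arc joining the two axes. Of two disjoint such arcs, one separates the other from infinity. Hence at most one domain is unbounded. By (T4), after enlarging $S$ and possibly exchanging $u$ and $v$, we have $w>0$ on $Q\cap\{s\ge S\}$.

Choose $\epsilon>0$ such that $w+\epsilon Z[-1]>0$ on $Q\cap\{s=S\}$. For every $\epsilon'>0$, the function
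$$w+\epsilon Z[-1]+\epsilon'Z[s]$$
is positive for $s=S$ and for all large $s$. By $(*)$, it is nonnegative on $Q\cap\{s\ge S\}$. Let $\epsilon'\to0$, and then let $s\to\infty$ along the line $t=A$. We obtain $\liminf w\ge\epsilon g'(0)>0$, which contradicts the decay of $w$.

The map is therefore injective. It is proper by (1.2). ∎

If $F$ is even, uniqueness gives $U_{-c}(x,y)=-U_c(y,x)$. In particular, $\alpha(0)=\pi/4$.

## 6. Counting nodal domains

Fix $F\in\mathcal F$ and $a\in(-1,1)$. For $c\in(a,1)$, let $\nu(c)$ be the number of nodal domains of $w_c=U_c-U_a$ in $Q$.

**Proposition 6.1.** *If $\nu(c_0)\ge N+1$ for some $c_0\in(a,1)$, then $\alpha(c)=\alpha(a)$ for at least $N-1$ values $c\in(c_0,1)$.*

*Proof.* We establish two facts.

1. Each $\nu(c')$ is finite, and $\nu(c')\le\nu(c)\le\nu(c')+1$ for $c$ near $c'$. If $\alpha(c')\ne\alpha(a)$, then $\nu$ is constant near $c'$.
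2. $\nu(c)\le2$ for $c$ near $1$.

Use the coordinates $(s,t)$ of $U_a$. Call a path in $Q$ *admissible* if it starts at the origin and eventually follows the ray $t=A(a)$ to infinity.

By Theorem 1(c), $w_c$ has a principal domain, and this domain contains the far part of the ray. By Lemma 5.1, every other domain contains an arc joining the two axes. Hence every admissible path meets every nodal domain. In particular, if $w_c$ has $j$ zeros along an admissible path, then $\nu(c)\le j+1$.

*Proof of 1.* The open quadrant remains connected when the isolated singular zeros of $w_{c'}$ are removed. So there is a chain of distinct nodal domains $\Omega_1,\dots,\Omega_n$, with $0\in\Omega_1$ and $\Omega_n$ principal, in which consecutive domains share a regular nodal arc. Choose an admissible path following this chain with exactly $n-1$ zeros, all simple. It meets every domain, so $\nu(c')=n$.

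For $j<n$ choose an arc $C_j\subset\Omega_j$ joining the axes, and let $C_n$ be a point of $\Omega_n$. If $i<j<k$, then $C_j$ separates $C_i$ from $C_k$. Indeed, without crossing $C_j$ one can join $C_i$ to the origin and $C_k$ to infinity. The alternating signs of $w_{c'}$ on these compact sets persist for $c$ near $c'$. Therefore $\nu(c)\ge n$.

For the upper bound, the $n-1$ simple zeros persist, and no others appear on a fixed compact part of the path. On the ray, (4.1) gives
$$w_c=g(ps+q)-g(0)+O(e^{-\mu s}),\qquad\partial_sw_c=p\,g'(ps+q)+O(e^{-\mu s}),$$
uniformly for $c$ near $c'$, where
$$p=\sin(\alpha(c)-\alpha(a)),\qquad q=A(a)\cos(\alpha(c)-\alpha(a))-A(c).$$

If $p(c')\ne0$, then $w_c$ has no zeros far out on the ray, so $\nu(c)\le n$.

If $p(c')=0$, then $q(c')\ne0$ by Theorem 1(c). At any far zero of $w_c$ we have $|ps+q|\le Ce^{-\mu s}$, hence $|p|\ge|q(c')|/(2s)$. So $\partial_sw_c$ has the sign of $p$ at every far zero. There is therefore at most one such zero, and $\nu(c)\le n+1$.

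*Proof of 2.* Fix an admissible path. As $c\to1$, we have $U_c\to1$ locally uniformly, by the strong maximum principle. So all zeros of $w_c$ on the path go to infinity along the ray. By (1.2), (4.2) and the uniform bound on $D^2U_c$, we also have $\sup|\partial_xU_c|\to0$.

Let $z_c$ be such a zero. Every limit of $U_c(z_c+\cdot)$ as $c\to1$ is a nonincreasing function of $y$ alone, with value $\ell$ at the origin. By (O1), it is $g(-y)$. Thus
$$\partial_sw_c(z_c)\to-g'(0)\sin\alpha(a)<0.$$
For $c$ near $1$, all zeros are therefore simple downward crossings, so there is at most one.

*Conclusion.* For $2\le j\le N$, let $c_j=\inf\{c>c_0:\nu(c)\le j\}$. By fact 2, $c_j<1$. By fact 1, $\nu(c_j)\le j$, so $c_j>c_0$. Just to the left of $c_j$ we have $\nu\ge j+1$. Fact 1 then forces $\nu(c_j)=j$ and $\alpha(c_j)=\alpha(a)$. In particular, the $c_j$ are distinct. ∎

## 7. Proof of Theorem 2

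Assume $F''(u_*)<0$. Put
$$\varepsilon=|\log\delta|^{-3/2},\qquad\phi(\xi)=\sqrt{\xi^2+\delta^2}.$$
The exponent is chosen so that $\varepsilon|\log\delta|\to0$ while $\sqrt\varepsilon\,|\log\delta|\to\infty$. The first property keeps the solutions $C^2$-close to unperturbed ones. The second leaves room for many oscillations.

We have $\phi''(\xi)=\delta^{-1}(1+\xi^2/\delta^2)^{-3/2}$, $\int_{\mathbb R}\phi''=2$ and $\phi\phi''\le1$. Differentiating (1.3) gives, uniformly in $u$ and $a$,
$$F_{\delta,a}'=F'+O(\varepsilon),\qquad F_{\delta,a}''(u)=F''(u)-\varepsilon F(a)\phi''(u-a)+O(\varepsilon). \tag{7.1}$$
For small $\delta$, the potential $F_{\delta,a}$ is thus strictly concave on a fixed neighbourhood of $u_*$. Outside that neighbourhood, $|F'/F|$ is bounded below and $F_{\delta,a}'/F_{\delta,a}=F'/F+O(\varepsilon)$. The conditions at $\pm1$ are preserved. Hence $F_{\delta,a}\in\mathcal F$.

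**Proposition 7.1.** *Let $\delta\to0$ and $a\to a_\infty\in(-1,1)$ along a sequence. Let $v,u\in\mathcal S(F_{\delta,a})$ satisfy $v(0)=a$ and $u(0)=a+\delta$. Then the number of nodal domains of $w=u-v$ in $Q$ tends to infinity, and so does the Morse index of $v$.*

*Proof.* All limits are along the sequence. A bar denotes the mean over the circle $|z|=r$. Let $V$ be as in (5.1), for the potential $F_{\delta,a}$.

*Step 1: the coefficient $V$.* By Lemma 3.1 and Theorem 1(a), both $u$ and $v$ converge in $C^1_{\rm loc}$ to $U=U_{a_\infty}\in\mathcal S(F)$. Write
$$\Delta(u-U)=\big(F'(u)-F'(U)\big)+f.$$
The first term tends to zero in $C^{1/2}_{\rm loc}$. By (7.1), $|f|\le C\varepsilon$ and $|\nabla f|\le C\varepsilon/\delta$. So the Dini integral of $f$ is at most
$$C\int_0^1\min(\varepsilon,\varepsilon r/\delta)\frac{dr}r\le C\varepsilon(1+|\log\delta|)\to0.$$
The standard estimate for second derivatives of the Newton potential gives $u\to U$ in $C^2(B_1)$. The same holds for $v$. In particular, both satisfy (5.2) with fixed constants on a fixed ball.

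Write $D^2U(0)=\operatorname{diag}(2\lambda_1,-2\lambda_2)$, with $\lambda_1,\lambda_2>0$. Suppose $r\to0$ and $r^2/\delta\to\infty$. Then, uniformly in $b\in[0,1]$,
$$r^{-2}\big((v+bw)(re^{i\theta})-a\big)\longrightarrow\lambda_1\cos^2\theta-\lambda_2\sin^2\theta\quad\text{in }C^1(S^1).$$
The limit has four simple zeros, at each of which its derivative has modulus $2\sqrt{\lambda_1\lambda_2}$. Changing variables near these zeros gives
$$r^2\,\overline{\phi''(v+bw-a)}\longrightarrow\frac{2}{\pi\sqrt{\lambda_1\lambda_2}}.$$
For every $r$, the left side is also at most $r^2/\delta$.

Set $\omega^2=2F(a_\infty)/(\pi\sqrt{\lambda_1\lambda_2})$, with $\omega>0$. By (7.1), for $r\le4\delta^{1/8}$,
$$r^2\,\overline{|V|}(r)\le C\varepsilon\min(1,r^2/\delta), \tag{7.2}$$
$$\varepsilon^{-1}r^2\,\overline V(r)\to-\omega^2\qquad\text{if }r^2/\delta\to\infty. \tag{7.3}$$
Both statements also hold with $F_{\delta,a}''(v)$ in place of $V$.

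*Step 2: a growth bound.* Put $r_1=\sqrt\delta$ and $M(r)=\max_{|z|\le r}|w|$. Then $\delta\le M\le2$. Let $R$ maximize $M(r)/r^8$ over $r\ge\delta^{1/4}$. Comparison with $r=\delta^{1/4}$ shows that
$$\delta^{1/4}\le R\le(2\delta)^{1/8}.$$
Let $\rho$ maximize $M(r)/r$ over $[r_1,R]$. We claim that
$$\rho\le Cr_1. \tag{7.4}$$

Suppose instead that $\rho/r_1\to\infty$ along a subsequence, and set $W(z)=w(\rho z)/M(\rho)$. The choices of $R$ and $\rho$ give
$$|W|\le2^8\text{ in }B_2,\qquad|W(z)|\le|z|\text{ for }r_1/\rho\le|z|\le1,\qquad\max_{|z|=1}|W|=1.$$

By (7.2), $\overline{|\Delta W|}(r)\le C\varepsilon/r^2$. For $z,\zeta\in B_2$ we have $\big|\log|z-\zeta|\big|\le C+\big|\log\big||z|-|\zeta|\big|\big|$. So the Newton potential of the restriction of $\Delta W$ to any fixed annulus in $B_2\setminus\{0\}$ tends uniformly to zero. Hence a subsequence of $W$ converges, locally uniformly in $B_2\setminus\{0\}$, to a harmonic function $H\not\equiv0$.

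This function is even in both variables, and $|H|\le|z|$ in $B_1$. Therefore $H=\kappa r^k\cos k\theta+o(r^k)$, with $k\ge2$ even and $\kappa\ne0$.

Let $\theta_1=\pi/(4k)$ and $\theta_2=3\pi/(4k)$. Fix $\eta_0\in(0,1)$ such that $H$ has strict opposite signs on these two rays for $0<r\le\eta_0$. For fixed $0<\eta<\eta_0$, apply Lemma 5.2 with radii $\eta\rho$ and $\eta_0\rho$, exchanging $u$ and $v$ if $\kappa<0$. For small $\delta$, the shift in that lemma satisfies
$$h\le C\eta^{k-1}M(\rho)/\rho,$$
with $C$ independent of $\eta$. Step 1 gives $M(\rho)\le\delta+o(\rho^2)=o(\rho^2)$, so $h\le\eta_0\rho$, as the lemma requires. In the limit we obtain
$$\min_j|H(\eta_0e^{i\theta_j})|\le C\eta^{k-1}.$$
This is false for small $\eta$, which proves (7.4).

Put $B=M(\rho)$. Then $B\ge\delta$ and $M(R)\le BR/r_1$.

*Step 3: $w$ is almost radial.* Write $\hat r=r/r_1$ and $\hat R=R/r_1\ge\delta^{-1/4}$. Averaging (5.1) gives
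$$\overline w(r)=\delta+\int_0^r\overline{Vw}(r')\,r'\log(r/r')\,dr'. \tag{7.5}$$

Let $P$ be the Newton potential of $Vw\,\mathbf 1_{B_R}$. Since $Vw$ is invariant under $\zeta\mapsto-\zeta$, the kernel of $P-\overline P$ may be written, in complex notation, as
$$\frac1{4\pi}\log\frac{|z^2-\zeta^2|}{\max(|z|,|\zeta|)^2}.$$
Its modulus is at most $J(|\zeta|/|z|)$, where $J(q)=-\log\big(1-\min(q,1/q)^2\big)$.

The function $(w-\overline w)-(P-\overline P)$ is harmonic in $B_R$ and vanishes to second order at the origin. By (7.2), it is bounded by $CM(R)$. Therefore, for $|z|=r\le R$,
$$|w(z)-\overline w(r)|\le CB\frac{\hat r^2}{\hat R}+C\varepsilon\int_0^RM(r')J(r'/r)\frac{dr'}{r'}. \tag{7.6}$$

Let $\gamma=D\sqrt\varepsilon$, where $D$ is a large constant, and define the increasing weight
$$m(r)=\max(1,\hat r)^\gamma+\hat r^{3/2}\hat R^{-1/2}.$$
For small $\delta$ we have $\gamma\le1$, so $m(r')\le\max(1,r'/r)^{3/2}m(r)$. Direct integration gives
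$$\int_0^Rm(r')J(r'/r)\frac{dr'}{r'}\le Cm(r),$$
$$\int_0^r\min(1,r'^2/\delta)\,m(r')\log(r/r')\frac{dr'}{r'}\le C\gamma^{-2}m(r).$$
Also $\hat r^2/\hat R\le m(r)$ for $r\le R$.

Let $\mathcal M=\sup_{r\le R}M(r)/m(r)$. By (7.2), (7.5) and (7.6),
$$\mathcal M\le CB+C(\varepsilon+D^{-2})\mathcal M,$$
with $C$ independent of $D$. Fixing $D$ large, we obtain $M(r)\le CB\,m(r)$ for $r\le R$.

Now fix $T>0$ and consider the range $\hat r\le e^{T/\sqrt\varepsilon}$. Since
$$e^{T/\sqrt\varepsilon}=\exp\big(T|\log\delta|^{3/4}\big)=\delta^{-o(1)},$$
in this range $r<R$, the weight $m$ is bounded, and $\hat r^2/\hat R\to0$. So (7.6) gives $w-\overline w=o(B)$ there.

On $B_\rho$, (7.2), (7.4) and (7.5) give $\overline w=\delta+O(\varepsilon B)$. Hence $B=M(\rho)=\delta+o(B)$. We have shown that
$$w=O(\delta),\qquad w-\overline w=o(\delta)\qquad\text{uniformly for }r\le r_1e^{T/\sqrt\varepsilon}. \tag{7.7}$$

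*Step 4: oscillation.* For $\tau\in[0,T]$, put $r=r_1e^{\tau/\sqrt\varepsilon}$ and $Y(\tau)=\overline w(r)/\delta$. By (7.2), (7.5) and (7.7),
$$Y''=\varepsilon^{-1}r^2\,\overline V\,Y+o(1),\qquad Y(0)=1+O(\varepsilon),\qquad Y'(0)=O(\sqrt\varepsilon).$$
The coefficient of $Y$ is bounded. By (7.3), it tends to $-\omega^2$ for every $\tau>0$. Hence $Y\to\cos\omega\tau$ uniformly on $[0,T]$.

Given $N$, take $T>N\pi/\omega$. By (7.7), for small $\delta$ the function $w$ has sign $(-1)^j$ on the whole circle $\tau=j\pi/\omega$, for $j=0,\dots,N$. So it has at least $N+1$ nodal domains in $Q$.

Finally, let $\varphi=f(\tau)$ be radial, with $f\in H_0^1(0,T)$ extended by zero. By (7.2) and (7.3) for $F_{\delta,a}''(v)$,
$$\frac1{2\pi\sqrt\varepsilon}\int_{\mathbb R^2}\big(|\nabla\varphi|^2+F_{\delta,a}''(v)\varphi^2\big)\longrightarrow\int_0^T(f'^2-\omega^2f^2)\,d\tau.$$
The limit is negative definite on the span of the functions $\sin(j\pi\tau/T)$, $1\le j\le N$. So $v$ has Morse index at least $N$ for small $\delta$. ∎

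**Completion of the proof of Theorem 2.** Let $\alpha_\delta(a)$ be the angle of the element of $\mathcal S(F_{\delta,a})$ with value $a$ at the origin. By Lemma 3.1, Proposition 4.1 and uniqueness, it is continuous in $a$.

Choose $-1<a_-<a_+<1$ such that $1-G(a_-)>\sin(\Theta/2)$ and $G(a_+)>\cos(\Theta/2)$. Applying (1.2) to the perturbed potentials gives, for small $\delta$,
$$\alpha_\delta(a_-)>\Theta/2>\alpha_\delta(a_+).$$
So there is $a=a(\delta)\in[a_-,a_+]$ with $\alpha_\delta(a)=\Theta/2$. If $F$ is even and $\Theta=\pi/2$, we may take $a=0$, by the remark at the end of Section 5.

Now let $U_c$ denote the family of Theorem 1 for $F_{\delta,a}$. Every sequence $\delta\to0$ has a subsequence to which Proposition 7.1 applies. So for all small $\delta$, the solution $U_a$ has Morse index at least $N$, and $U_{a+\delta}-U_a$ has at least $N+1$ nodal domains in $Q$.

Proposition 6.1 gives $N-1$ further values of $c$ with $\alpha(c)=\Theta/2$. The origin is the only critical point of $U_c$, and its critical value is $c$. Hence no two of these $N$ solutions differ by a rigid motion. ∎
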